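\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newenvironment{pfof}[1]{\par\medskip\refstepcounter{thm}\noindent
{\bf(\thethm)}\ \emph{Proof of Theorem \ref{#1}.}}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\emph{#1.}}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathcal N}
\newcommand{\so}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sC}{\mathcal C}
\newcommand{\si}{\mathcal I}
\newcommand{\sv}{\mathcal V}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
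\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\begin{document}

\title[Nash approximation without loss of differentiability]
{Nash approximation without loss of differentiability
on sets with monomial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure of the Nash maps in the space of $\sC^\nu$
semialgebraic maps between two Nash sets with monomial singularities, for every
$\nu\ge0$. It consists of the maps that satisfy a topological \emph{lifting
condition}, and no derivative is lost. This removes from a theorem of Baro,
Fernando and Ruiz both a loss of differentiability exponential in the dimension
and the assumption that the target has non-singular irreducible components. The
target may even be modelled on arbitrary unions of linear subspaces. For maps of
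the ambient manifolds the source may be \emph{any} Nash set, and then the only
further obstruction is a pointwise condition on $\nu$-jets. As an application,
affine Nash manifolds with arbitrary corners that are $\sC^1$ semialgebraically
diffeomorphic are Nash diffeomorphic.
\end{abstract}
\maketitle

\section{Introduction}

A common way to construct a Nash map is to build first a semialgebraic map of
class $\sC^\nu$, where cutting and pasting is allowed, and then to approximate it.
By the Efroymson--Shiota theorem \cite[II.4.1]{s}, the second step is always
possible if the target is an affine Nash manifold. For singular targets it can
fail. Baro, Fernando and Ruiz \cite{bfr} carried it out for certain targets with
monomial singularities, at the price of many derivatives. Here we decide exactly
which maps into such targets can be approximated, and we keep all the derivatives.

Let $M$ and $N$ be affine Nash manifolds of dimensions $m$ and $n$. We write
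$\sn(M)$ for the ring of Nash functions on $M$, $\sn_x$ for the ring of Nash germs
at $x$, and $I(X)\subset\sn(M)$ for the ideal of a Nash set $X\subset M$. An
\emph{$\sS^\nu$ map} is a semialgebraic map of class $\sC^\nu$, and approximation
refers to the semialgebraic Whitney topology (see \ref{top}). A Nash set has
\emph{monomial singularities} if near each of its points it is a union of
coordinate subspaces in some Nash coordinates. If moreover its irreducible
components are Nash manifolds, it is a \emph{Nash monomial crossings}. A map
$X\to Y$ \emph{preserves irreducible components} if it sends each irreducible
component of $X$ into one of $Y$. This is necessary for approximation
\cite[\S8]{bfr}.

The main result of \cite{bfr} is its Theorem 1.7. There $X\subset M$ has monomial
singularities, $Y\subset N$ is a Nash monomial crossings, and
$$
\nu\ge q=m\Big(\tbinom{n}{[n/2]}-1\Big).
$$
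The conclusion is that the $\sS^\nu$ maps $X\to Y$ preserving irreducible
components are $\sS^{\nu-q}$ limits of Nash maps. This is still the result quoted
for such sets in the recent account \cite[\S1.1]{cf}; a smooth variant of the
approximation results of \cite{bfr} appears in \cite[\S4]{gs}. We work with a
larger class of sets.

\begin{defn}\label{deflin}
A Nash set $Y\subset N$ has \emph{linear singularities} if it is covered by
finitely many open semialgebraic sets $V\subset N$, each with a Nash
diffeomorphism $u$ onto an open subset of $\R^n$ such that
$$
u(Y\cap V)=u(V)\cap(L_1\cup\cdots\cup L_\ell)
$$
for some linear subspaces $L_i\subset\R^n$, none of which contains another. We call
$(V,u)$ a \emph{linear chart}.
\end{defn}

By the finiteness theorem \cite[Thm.~1.4]{bfr}, every Nash set with monomial
singularities has linear singularities. Three concurrent lines in a plane give an
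example that is not monomial.

If an irreducible component of $Y$ crosses itself, it is no longer enough to
preserve irreducible components. One has to keep track of the local sheets.

\begin{defn}\label{deflift}
Let $X\subset M$ be a Nash set and let $Y\subset N$ have linear singularities.

(i) A \emph{branch} of $X$ at $x$ is a minimal prime $\gp$ of the ideal
$I(X)\sn_x$. Let $\wt X$ be the set of all pairs $(x,\gp)$ and $p:\wt X\to X$ the
projection. Each open semialgebraic set $U\ni x$ defines a basic neighborhood of
$(x,\gp)$: it consists of the pairs $(x',\gp')$ such that $x'\in U$ and $\gp,\gp'$
have the same inverse image in $\sn(U)$.

(ii) A \emph{flat} of $Y$ at $y\in Y$ is an intersection $A$ of one or more
irreducible components of the germ $Y_y$. It is non-singular and determined by its
tangent space, so we identify it with $(y,T_yA)$. The set $\wh Y$ of all flats is
thus a subspace of the Grassmann bundle of all tangent subspaces of $N$.

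(iii) A \emph{lifting} of $f:X\to Y$ is a continuous map $\wh f:\wt X\to\wh Y$ such
that each $\wh f(x,\gp)$ is a flat at $f(x)$.
\end{defn}

When $X$ has linear singularities, $\wt X$ is obtained by pulling apart the local
sheets of $X$. A lifting then chooses continuously, for each sheet, a flat that
contains its image. Our first result is proved in (\ref{pfA}).

\begin{thm}\label{A}
Let $X\subset M$ and $Y\subset N$ be Nash sets with linear singularities, for
instance monomial ones, and let $\nu\ge0$. An $\sS^\nu$ map $f:X\to Y$ is an
$\sS^\nu$ limit of Nash maps $X\to Y$ if and only if it has a lifting. If the
irreducible components of $Y$ are Nash manifolds, this happens if and only if $f$
preserves irreducible components.

For $\nu=0$ both assertions hold for every Nash set $X$.
\end{thm}

In particular, \cite[Thm.~1.7]{bfr} holds with $q=0$. For general $X$ and $\nu\ge1$
there is a local obstruction as well. We say that a Nash germ
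$s:(M,x)\to(N,f(x))$ \emph{follows} a lifting $\wh f$ if $h\circ s\in\gp$ for every
branch $\gp$ at $x$ and every Nash germ $h$ that vanishes on the flat
$\wh f(x,\gp)$. Theorem \ref{A} will be deduced from the next statement, proved in
(\ref{pfB}), which assumes nothing about $X$, not even coherence.

\begin{thm}\label{B}
Let $X\subset M$ be any Nash set, let $Y\subset N$ have linear singularities and
let $\nu\ge0$. For an $\sS^\nu$ map $F:M\to N$ with $F(X)\subset Y$ the following
are equivalent:
\begin{itemize}
\item[(i)] $F$ is an $\sS^\nu$ limit of Nash maps $G:M\to N$ with $G(X)\subset Y$.
\item[(ii)] $F|_X$ has a lifting $\wh f$ such that, at each $x\in X$, the $\nu$-jet
of $F$ is the $\nu$-jet of a Nash germ that follows $\wh f$.
\end{itemize}
\end{thm}

The examples in Remarks \ref{sharp} show that neither the lifting nor the jet
condition can be omitted, and that some restriction on $Y$ is needed.

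The proof has two ingredients. The first is a semialgebraic counterpart of
Whitney's spectral theorem \cite{w}, which we obtain in Section \ref{secfun}. It
replaces the division by monomials that causes the loss in \cite{bfr}.

\begin{thm}\label{C}
Let $E$ be an $\sn(M)$-submodule of $\sn(M)^n$ and let $\nu\ge0$. An $\sS^\nu$ map
$f:M\to\R^n$ is an $\sS^\nu$ limit of elements of $E$ if and only if at each point
of $M$ it has the same $\nu$-jet as some element of $E$.
\end{thm}

The second ingredient, in Section \ref{secmap}, makes the problem linear. We find
$G(x)$ as the zero of a Nash vector field on $N$ that depends on $x$. If the field
is tangent to a suitable flat, its zero lies in that flat, and tangency is a linear
condition to which Theorem \ref{C} applies. The idea of averaging maps through the
zero of an averaged vector field comes from the center of mass of Grove and Karcher
\cite{gk}.

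Section \ref{seccor} deals with affine Nash manifolds with corners. By
\cite[Thm.~1.8]{bfr}, two of them of dimension $m$ are Nash diffeomorphic if they
are $\sS^\nu$ diffeomorphic for some $\nu>m^2$ and their corners are
\emph{divisorial}. The latter means that the Nash closure of the boundary, in a
suitable ambient manifold of dimension $m$, is a normal crossing divisor with
non-singular components. We drop this hypothesis and lower the class to $1$.

\begin{thm}\label{D}
Let $Q_1$ and $Q_2$ be affine Nash manifolds with corners and let $\nu\ge1$. Every
$\sS^\nu$ diffeomorphism $Q_1\to Q_2$ is an $\sS^\nu$ limit of Nash
diffeomorphisms. In particular, if $Q_1$ and $Q_2$ are $\sS^1$ diffeomorphic, they
are Nash diffeomorphic.
\end{thm}

The bound is optimal, since a square and a disc are semialgebraically homeomorphic.
Two related results should be mentioned. Fichou and Shiota \cite{fs} proved that
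Nash functions with only normal crossing singularities are Nash right equivalent if
they are $\sS^2$ right equivalent. Carbone and Fernando \cite{cf} approximate
without loss all $\sS^\nu$ maps into a Nash manifold with corners. They push the
image into the interior, so their method does not give diffeomorphisms onto the
target.

\section{Preliminaries}

Throughout, $M\subset\R^a$ and $N\subset\R^b$ are Nash manifolds, $\nu\ge0$ is an
integer, and $\so$ is the sheaf of analytic functions. We use freely Nash tubular
neighborhoods \cite[8.9.5]{bcr}, as well as shrinkings of finite open semialgebraic
coverings and semialgebraic partitions of unity of any finite class \cite{s}.

\subsection{The $\sS^\nu$ topology}\label{top}
A \emph{gauge} is a strictly positive continuous semialgebraic function. Fix
finitely many Nash tangent fields $\tau_i$ that span the tangent bundle of $M$. For
a $\sC^\nu$ map $f:M\to\R^n$, we record its $\nu$-jet at $x$ as the vector
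$j^\nu_xf$ of all values $\tau_{i_1}\cdots\tau_{i_l}f(x)$, $0\le l\le\nu$. The sets
$$
\{g:\ |j^\nu_x(g-f)|<\veps(x)\text{ for all }x\in M\},\qquad\veps\text{ a gauge},
$$
are a basis of neighborhoods of an $\sS^\nu$ map $f$ in the \emph{$\sS^\nu$
topology}.

\begin{fact}[{\cite[II.1, II.4.1]{s}}]\label{shiota}
This topology does not depend on the fields, and $\sS^\nu(M)$ is a topological ring
in which $\sn(M)$ is dense. Restriction to a closed Nash submanifold and
composition on the left with a Nash map are continuous. For $\nu\ge1$ the
diffeomorphisms form an open subset of $\sS^\nu(M,N)$.
\end{fact}

If $Z\subset M$ is closed and semialgebraic, a map on $Z$ is Nash or $\sS^\nu$ when
it has such an extension to an open semialgebraic neighborhood. As in
\cite[\S2]{bfr}, $\sS^\nu(Z)$ carries the quotient topology. The restriction
$\sS^\nu(M)\to\sS^\nu(Z)$ is surjective and open, and the topology of $\sS^\nu(Z)$
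does not change if $M$ is replaced by an open semialgebraic neighborhood of $Z$.

There are proper Nash functions $\omega:M\to[2,\infty)$, as one sees by
approximating a continuous semialgebraic one. Let $\varphi$ be a locally bounded
semialgebraic function on $M$. The supremum of $|\varphi|$ on $\{\omega\le c\}$ is
a finite, monotone, semialgebraic function of $c$, so it has polynomial growth.
Hence
\begin{equation}\label{growth}
|\varphi|\le\omega^l\quad\text{for all large }l.
\end{equation}
In particular, a semialgebraic function that is locally bounded below by positive
constants is bounded below by a gauge.

\subsection{Ideals and finite sheaves}
The following is standard; see \cite[Ch.~8]{bcr} and \cite{crs}.

\begin{fact}\label{flat}
The ring $\sn(M)$ is noetherian, and $\sn_x$ is its henselization at the maximal
ideal of $x$. Thus $\sn(M)\to\sn_x$ is flat, and radical ideals extend to radical
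ideals. The inclusion $\sn_x\subset\so_x$ is faithfully flat.
\end{fact}

By flatness, extension of ideals commutes with finite intersections. We need one
more consequence. A \emph{linear system} over $\sn(M)$ is a finite list of
conditions $\sum_ia_iv_i\in J$ on an unknown $v=(v_1,\dots,v_n)$, where
$a_i\in\sn(M)$ and $J\subset\sn(M)$ is an ideal. Its solutions form the kernel $E$
of a homomorphism of modules, so \emph{its solutions in $\sn_x^n$ form the module
$E\sn_x$}. Note also that a germ in $E\sn_x$ has the same $\nu$-jet as an element
of $E$: replace its coefficients by polynomials with the same $\nu$-jets.

A subsheaf of $\sn^n$ is \emph{finite} if it is generated by finitely many Nash
maps on each member of a finite open semialgebraic covering.

\begin{fact}[Coste--Shiota \cite{cs}]\label{cs}
{\rm(1)} A prime ideal of $\sn(M)$ generates a prime ideal of $\so(M)$.

{\rm(2)} A finite sheaf of ideals $\si\subset\sn$ is generated by global Nash
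functions.

{\rm(3)} For such a sheaf, every global section of $\sn/\si$ comes from $\sn(M)$.
\end{fact}

Assertion (2) also holds for a finite subsheaf $\sv\subset\sn^n$. Indeed, consider
on $M\times\R^n$ the finite sheaf of ideals generated by the products $z_iz_l$ and
the functions $\sum_i\zeta_i(x)z_i$ with $\zeta\in\sv$. If $h$ runs over global
generators of this sheaf, the maps $\partial_zh(x,0)$ are sections of $\sv$ that
generate it.

Applying (3) to $I(X)\sn$, we see that Nash functions on a Nash set $X$ extend to
$M$. We also see that if a Nash function on an open semialgebraic set $M'\supset X$
vanishes on $X$, then its germs belong to $I(X)\sn$. Hence $\wt X$ does not change
when $M$ is replaced by $M'$.

\subsection{Branches}
Let $X\subset M$ be a Nash set and $U\subset M$ an open semialgebraic set. By going
down for the flat map $\sn(U)\to\sn_x$, a branch at $x\in U$ contracts to a minimal
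prime $\gq$ of $I(X)\sn(U)$. Let $B(U,\gq)\subset p^{-1}(U)$ be the set of pairs
$(x,\gp)$ such that $\gp$ contracts to $\gq$, or equivalently contains $\gq\sn_x$.
These sets form a finite partition of $p^{-1}(U)$, which becomes finer when $U$
shrinks. They are the basic open sets of Definition \ref{deflift}.

\begin{lem}\label{branch}
{\rm(1)} For $x\in U$, the ideal $\gq\sn_x$ is the intersection of the branches
$\gp$ with $(x,\gp)\in B(U,\gq)$. In particular, $p(B(U,\gq))$ is the zero set of
$\gq$.

{\rm(2)} The sets $B(U,\gq)$ are the connected components of $p^{-1}(U)$.

{\rm(3)} For each open and closed subset $B$ of $p^{-1}(U)$ there is an ideal
$I_B\subset\sn(U)$ such that $I_B\sn_x=\bigcap_{(x,\gp)\in B}\gp$ for all $x\in U$.
\end{lem}
\begin{proof}
Empty intersections of ideals are understood to be the unit ideal.

(1) The ideal $\gq\sn_x$ is radical, so it suffices to see that its minimal primes
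are branches. Such a prime $\gp'$ contracts to $\gq$, by going down, and it
contains a branch $\gp$. The contraction of $\gp$ lies between $I(X)\sn(U)$ and
$\gq$, so it is $\gq$. Thus $\gq\sn_x\subset\gp\subset\gp'$ and $\gp=\gp'$.

(2) Suppose $B(U,\gq)$ is the disjoint union of two non-empty open sets $B_1,B_2$.
For $x\in U$ put $\si_{i,x}=\bigcap_{(x,\gp)\in B_i}\gp$. Given $x$, take a
neighborhood $U'\subset U$ so small that each set $B(U',\gq')$ meeting $p^{-1}(x)$
lies in $B_1$, in $B_2$, or outside $B(U,\gq)$. By (1), the other sets $B(U',\gq')$
project onto closed subsets of $U'$ that miss $x$. So near $x$ the stalks of
$\si_i$ are generated by the intersection of some of the ideals $\gq'$. It follows
that $\si_1\so$ and $\si_2\so$ are coherent analytic sheaves on $U$.

If $(x,\gp)\in B_2$, then $\si_{1,x}\not\subset\gp$, and by faithful flatness
$\si_{1,x}\so_x\not\subset\gq\so_x$. Cartan's Theorem A \cite{c} gives a global
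section $h_1\notin\gq\so(U)$ of $\si_1\so$. Likewise $\si_2\so$ has a global section
$h_2\notin\gq\so(U)$. By (1), $h_1h_2$ is a section of $\gq\so$, so it belongs to
$\gq\so(U)$ by Theorem B. This contradicts Fact \ref{cs}(1).

(3) By (2), $B$ is a union of sets $B(U,\gq)$. Intersect the corresponding $\gq$
and use (1).
\end{proof}

For $U=M$ we find that the connected components of $\wt X$ are the sets
$B(M,I(X_i))$, where the $X_i$ are the irreducible components of $X$, and that $p$
maps $B(M,I(X_i))$ onto $X_i$.

\subsection{Flats}\label{flats}
Let $Y\subset N$ have linear singularities. Allowing $\ell=0$ in Definition
\ref{deflin}, we can cover all of $N$ by finitely many linear charts. A
\emph{plaque} of a linear chart $(V,u)$ is a non-empty set $P=u^{-1}(L)$, where $L$
is an intersection of one or more of the $L_i$. It is a closed Nash submanifold of
$V$ contained in $Y$. We denote by $P^\perp$ the space of linear forms that vanish
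on $L$. For every $y\in V$, the functions $\lambda\circ u$ with
$\lambda\in P^\perp$ generate the ideal $I(P_y)\subset\sn_y$ of the germ $P_y$.

The flats at $y\in V$ are the germs of the plaques through $y$. The sets
$\wh P=\{(y,T_yP):y\in P\}$ form a finite partition of the part of $\wh Y$ over $V$
into closed sets, so they are also open.

On $V$, the sheaf with stalks $I(Y_y)$ is generated by the intersection of the
ideals $(\lambda\circ u:\lambda\in P^\perp)\subset\sn(V)$. Hence it is finite, and
Fact \ref{cs}(2) gives
\begin{equation}\label{coh}
I(Y)\sn_y=I(Y_y)\quad\text{for all }y\in N.
\end{equation}
So the branches of $Y$ at $y$ are the ideals $I(A)$ of the irreducible components
$A$ of $Y_y$. Since these components are linear in the coordinates $u$, we have the
following.

\begin{lem}\label{taylor}
If a $\sC^\nu$ function germ at $y$ vanishes on an irreducible component of $Y_y$,
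then so does its Taylor polynomial of degree $\nu$ at $y$ in a linear chart.\qed
\end{lem}

\section{Approximation in modules of Nash functions}\label{secfun}

In this section we prove Theorem \ref{C}. We call a map \emph{$\nu$-flat} on a set
if its $\nu$-jet vanishes at every point of the set. The first lemma cuts off such
a map near a stratum. Estimates of this kind are familiar from \cite{w},
\cite[Ch.~II]{s} and \cite{kp}.

\begin{lem}\label{cut}
Let $T\subset\R^d$ be an open semialgebraic set and $W\subset T\times\R^c$ an open
semialgebraic neighborhood of $T\times\{0\}$. Let $e:W\to\R^n$ be an $\sS^\nu$ map
that is $\nu$-flat on $T\times\{0\}$. Then there are functions $\psi\in\sS^\nu(W)$,
equal to $1$ near $T\times\{0\}$, such that $\psi e$ is arbitrarily $\sS^\nu$ close
to zero.
\end{lem}
\begin{proof}
If $c=0$, then $e=0$; so let $c>0$. Write $(t,w)$ for the coordinates. Fix a gauge
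$\veps$ on $W$ and a constant $\kappa>0$. Since $e$ is $\nu$-flat, there is a gauge
$\delta$ on $T$ such that the tube $|w|\le\delta(t)$ lies in $W$, and on this tube
$$
\veps(t,w)>\tfrac12\veps(t,0),\qquad
|\partial^\alpha e(t,w)|<\kappa\,\veps(t,0)\quad\text{for }|\alpha|=\nu.
$$
Let $\omega:T\to[2,\infty)$ be a proper Nash function and $\varrho=\omega^{-l}$.
The derivatives of $\varrho$ of order $\le\nu$ are bounded by $l^\nu K\omega^{-l}$,
where $K$ is a gauge independent of $l$. By \eqref{growth} we can fix $l$ so large
that these derivatives are bounded by $1$ and $\varrho\le\delta$.

Let $\beta\in\sS^\nu(\R^c)$ be equal to $1$ near $0$ and supported in the open unit
ball. Put $\psi(t,w)=\beta(w/\varrho(t))$. For $|w|\le\varrho(t)$ and
$|\alpha|\le\nu$, the chain rule and Taylor's formula in $w$ give, respectively,
$$
|\partial^\alpha\psi|\le C\varrho^{-|\alpha|},\qquad
|\partial^\alpha e|\le C\kappa\,\veps(t,0)\,\varrho^{\nu-|\alpha|}.
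$$
Here $C$ depends only on $\beta$, $\nu$ and the dimensions. By Leibniz's rule,
$|\partial^\alpha(\psi e)|\le C'\kappa\,\veps$ at those points, with a constant
$C'$ of the same kind. At all other points $\psi e$ vanishes. As $\kappa$ is
arbitrary, the lemma follows.
\end{proof}

Suppose now that $M$ is open in $\R^m$. By a \emph{cell} we mean a set $S\subset M$
that is, after a permutation of the coordinates, the graph of a Nash map
$\gamma:T\to\R^c$ on an open semialgebraic set $T\subset\R^d$. On
$W_S=M\cap(T\times\R^c)$ we use the Nash coordinates $(t,w)$ of the point
$(t,\gamma(t)+w)$. In them $S=T\times\{0\}$.

\begin{lem}\label{cells}
Let $g_1,\dots,g_r$ generate $E\subset\sn(M)^n$, and let $f$ satisfy the jet
condition of Theorem \ref{C}. Then $M$ has a partition into cells $S_1,\dots,S_\ell$
such that, for each $k$:

{\rm(1)} $Z_k=S_1\cup\cdots\cup S_k$ is closed in $M$;

{\rm(2)} $f-\sum_ia_{ki}g_i$ is $\nu$-flat on $S_k$ for some
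$a_{ki}\in\sn(W_{S_k})$.
\end{lem}
\begin{proof}
We partition in this way every closed semialgebraic set $Z\subset M$, by induction
on $d=\dim(Z)$. Outside a closed semialgebraic subset of smaller dimension, $Z$ is
a finite disjoint union of $d$-dimensional cells that are open in $Z$. Let $S$ be
one of them. For each $t\in T$ consider the equations
\begin{equation}\label{normal}
\partial_w^\alpha\Big(f-\sum_ia_ig_i\Big)(t,0)=0,\qquad|\alpha|\le\nu,
\end{equation}
whose unknowns are polynomials $a_i$ in $w$ of degree $\le\nu$. These are finitely
many linear equations that depend semialgebraically on $t$, and they are solvable
by the jet condition. The solution of least norm is a semialgebraic function of
$t$. Hence it is Nash after we remove from $T$ a closed semialgebraic set of
dimension $<d$.

We obtain Nash functions $a_i(t,w)$ that satisfy \eqref{normal} for all $t$.
Differentiating these identities with respect to $t$, we see that $f-\sum_ia_ig_i$
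is $\nu$-flat on the reduced cell. The part of $Z$ not covered by the reduced cells
is closed and has dimension $<d$. List first its cells, given by induction, and then
the reduced cells. The latter are open in $Z$, so (1) holds.
\end{proof}

\begin{pfof}{C}
The $\nu$-jets at $x$ of the elements of $E$ form a subspace of a finite
dimensional vector space. This subspace is closed, so the condition is necessary.

For the converse we may assume that $M$ is open in $\R^m$: compose everything with
the retraction of a tubular neighborhood, and restrict to $M$ at the end. Take
generators $g_i$ of $E$ and cells as in Lemma \ref{cells}. By Fact \ref{shiota},
$E$ is dense in $E'=\sum_i\sS^\nu(M)g_i$, so it is enough to approximate $f$ by
elements of $E'$. Fix a gauge $\veps$. We construct $f_k\in E'$ and
$\chi_k\in\sS^\nu(M)$ such that
$$
\chi_k=1\text{ near }Z_k,\qquad|j^\nu(\chi_kf-f_k)|\le k\veps.
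$$
Since $\chi_\ell=1$ and $\ell$ does not depend on $\veps$, this will finish the
proof.

Start with $\chi_0=0$ and $f_0=0$. Given $\chi_{k-1}$ and $f_{k-1}$, the set
$C=Z_k\cap\supp(1-\chi_{k-1})$ is closed in $M$ and contained in $S_k$. Choose
$\theta\in\sS^\nu(M)$ equal to $1$ near $C$ and supported in $W_{S_k}$. The map
$$
e=\theta\,(1-\chi_{k-1})\Big(f-\sum_ia_{ki}g_i\Big)
$$
is $\nu$-flat on $S_k$. By Lemma \ref{cut} there is $\psi\in\sS^\nu(W_{S_k})$, equal
to $1$ near $S_k$, with $|j^\nu(\psi e)|<\veps$. The function
$\varphi=\psi\theta(1-\chi_{k-1})$ and the products $\varphi a_{ki}$ extend by zero
to $\sS^\nu$ functions on $M$. Put
$$
\chi_k=\chi_{k-1}+\varphi,\qquad f_k=f_{k-1}+\sum_i\varphi a_{ki}g_i.
$$
Then $1-\chi_k=(1-\chi_{k-1})(1-\psi\theta)$. The first factor vanishes near
$Z_k\setminus C$ and the second near $C$. Moreover,
$\chi_kf-f_k=\chi_{k-1}f-f_{k-1}+\psi e$, which gives the estimate.
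\end{pfof}

The following consequence is proved in \cite[Prop.~7.6]{bfr} for monomial
singularities, with a loss of $m$ derivatives.

\begin{cor}
Let $X\subset M$ have linear singularities and let $F\in\sS^\nu(M)$ be such that
$F|_X$ is Nash. Then $F$ is an $\sS^\nu$ limit of Nash functions equal to $F$ on
$X$.
\end{cor}
\begin{proof}
Subtracting a Nash extension of $F|_X$, we may assume $F|_X=0$. By Lemma
\ref{taylor} and \eqref{coh}, Theorem \ref{C} applies with $E=I(X)$.
\end{proof}

\section{Approximation for maps into sets with linear singularities}\label{secmap}

Let $X$, $Y$ and $F$ be as in Theorem \ref{B}. We first reduce to the case in which
\emph{$N$ is open in $\R^n$}. Let $\rho:N'\to N$ be the normal retraction of a Nash
tubular neighborhood. Refine the finitely many linear charts $(V,u)$ so that the
normal bundle has a Nash frame $(e_i)$ on each of them. Then the maps
$$
y\mapsto\big(u(\rho(y)),\ \langle y-\rho(y),e_i(\rho(y))\rangle_i\big),
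\qquad y\in\rho^{-1}(V),
$$
are linear charts for $Y\subset N'$, and the flats are the same. Composing maps and
germs with $\rho$, we see that neither (i) nor (ii) changes when $N$ is replaced by
$N'$.

So let $N$ be open in $\R^n$. Cover it by finitely many linear charts $(V_k,u_k)$.
Choose an open semialgebraic covering $\{V'_k\}$ of $N$ whose closures in $N$
satisfy $\ol{V'_k}\subset V_k$, and put $U_k=F^{-1}(V'_k)$.

\begin{lem}\label{radius}
There is a gauge $r$ on $N$ such that the closed balls $\varDelta_y$ of center $y$
and radius $r(y)$ have the following properties.

{\rm(1)} If $y\in V'_k$, then $\varDelta_y\subset V_k$.

{\rm(2)} Let $y\in V'_k\cap V'_l$, and let $P$ and $P'$ be plaques of $V_k$ and
$V_l$ that define the same flat at $y$. Then
$P\cap\varDelta_y=P'\cap\varDelta_y$.
\end{lem}
\begin{proof}
Let $C\subset O\subset N$ be semialgebraic sets, with $C$ closed in $N$ and $O$
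open. For any $r$ below the gauge
$\frac12\min\{1,\dist(\cdot,C)+\dist(\cdot,\R^n\setminus O)\}$ we have
$\varDelta_y\subset O$ whenever $y\in C$. For (1), apply this to
$\ol{V'_k}\subset V_k$. For (2), apply it to
$$
C=\{y\in P\cap P'\cap\ol{V'_k}\cap\ol{V'_l}:T_yP=T_yP'\},\qquad
O=\{y\in V_k\cap V_l:P_y=P'_y\},
$$
where empty germs are allowed. Here $C\subset O$ because a flat is determined by
its tangent space. Take for $r$ the minimum of these finitely many gauges.
\end{proof}

\begin{prop}\label{nec}
In Theorem \ref{B}, condition {\rm(i)} implies condition {\rm(ii)}.
\end{prop}
\begin{proof}
Let $G$ be a Nash map with $G(X)\subset Y$ and $|G-F|<r\circ F$, so that
$G(U_k)\subset V_k$. Let $(x,\gp)\in\wt X$. The prime ideal $(G^*)^{-1}(\gp)$ of
$\sn_{G(x)}$ contains $I(Y)$. By \eqref{coh} it contains $I(Y_{G(x)})$, and hence
the ideal of some irreducible component of $Y_{G(x)}$. Flats satisfy
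$I(A\cap A')=I(A)+I(A')$. Therefore \emph{there is a smallest flat $A$ at $G(x)$
such that $G^*I(A)\subset\gp$}.

Suppose $(x,\gp)\in B(U_k,\gq)$. A plaque $P$ of $V_k$ satisfies
$G^*I(P_{G(x)})\subset\gp$ if and only if $\lambda\circ u_k\circ G\in\gq$ for all
$\lambda\in P^\perp$, and in that case $G(x)\in P$. So $A$ is the germ of a plaque
$P(G,k,\gq)$ that depends on $(x,\gp)$ only through $\gq$.

There are finitely many pairs $(k,\gq)$ and finitely many plaques. By (i), $F$ is
therefore in the closure of a set $\mathcal G$ of maps $G$ as above for which
$P_{k,\gq}=P(G,k,\gq)$ does not depend on $G\in\mathcal G$. For
$(x,\gp)\in B(U_k,\gq)$ the plaque $P_{k,\gq}$ contains $G(x)$ for all
$G\in\mathcal G$, so it contains $F(x)$. Define
$$
\wh f(x,\gp)=(F(x),T_{F(x)}P_{k,\gq}).
$$
If $(x,\gp)$ also lies in $B(U_l,\gq')$, then $P_{k,\gq}$ and $P_{l,\gq'}$ have the
same germ at $G(x)$ for all $G\in\mathcal G$. In the limit they have the same
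tangent space at $F(x)$. Thus $\wh f$ is well defined. It is continuous on each open
set $B(U_k,\gq)$, so it is a lifting.

Finally, fix $x\in X\cap U_k$. Consider the vector space of germs $v\in\sn_x^n$ such
that $\lambda\circ v\in\gp$ whenever $(x,\gp)\in B(U_k,\gq)$ and
$\lambda\in P_{k,\gq}^\perp$. It contains $u_k\circ G$ for all $G\in\mathcal G$, and
its $\nu$-jets form a closed subspace. Hence one such $v$ has the $\nu$-jet of
$u_k\circ F$. The germ $u_k^{-1}\circ v$ follows $\wh f$ and has the $\nu$-jet of
$F$.
\end{proof}

\begin{pfof}{B}\label{pfB}
It remains to show that (ii) implies (i). Fix $\wh f$ as in (ii) and a gauge
$\veps_0$ on $M$. Consider the open semialgebraic sets
$$
\varOmega=\{(x,y)\in M\times\R^n:|y-F(x)|<r(F(x))\},\qquad
\varOmega_k=\varOmega\cap(U_k\times\R^n)\subset U_k\times V_k.
$$
We regard maps $\varOmega\to\R^n$ as vector fields in $y$ with parameter $x$. Their
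jets are taken with respect to the fields $\tau_i$ and $\partial/\partial y_i$.

For each plaque $P$ of $V_k$, the set $\wh f^{-1}(\wh P)\cap p^{-1}(U_k)$ is open
and closed in $p^{-1}(U_k)$. Let $I_{k,P}\subset\sn(U_k)$ be the ideal attached to
it by Lemma \ref{branch}(3).

\step{Step 1. The sheaf of tangent fields}
For $(x,y)\in\varOmega_k$, let $\sv_{(x,y)}$ be the module of germs
$\zeta\in\sn_{(x,y)}^n$ with the following property: if $\gp$ is a branch at $x$ and
$P$ is the plaque of $V_k$ with $\wh f(x,\gp)\in\wh P$, then
\begin{equation}\label{tang}
\sum_i\zeta_i\frac{\partial h}{\partial y_i}\in
\gp\,\sn_{(x,y)}+I(P_y)\,\sn_{(x,y)}\quad\text{for all }h\in I(P_y).
\end{equation}
By Lemma \ref{radius}(2), the germ $P_y$ does not depend on $k$. So $\sv$ is well
defined on $\varOmega$. We claim that \emph{it is a finite subsheaf of $\sn^n$}.

By Leibniz's rule it suffices to test \eqref{tang} on the generators
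$\lambda\circ u_k$ of $I(P_y)$. The ring $\sn_{(x,y)}/I(P_y)\sn_{(x,y)}$ is either
zero or the ring of Nash germs on $M\times P$. It is thus flat over $\sn_x$, and
extension to it commutes with finite intersections of ideals. Consequently, on
$\varOmega_k$ the conditions \eqref{tang} say that
\begin{equation}\label{tang2}
\lambda(d_yu_k(\zeta))\in I_{k,P}\,\sn+(\mu\circ u_k:\mu\in P^\perp)\,\sn
\end{equation}
for every plaque $P$ of $V_k$ and every $\lambda$ in a basis of $P^\perp$. This is a
linear system over $\sn(\varOmega_k)$, which proves the claim. By Fact \ref{cs}(2)
and the remark after it, $\sv$ is generated by its global sections.

\step{Step 2. Local solutions}
Let $E_k\subset\sn(U_k)^n$ be the module of solutions of the linear system
$$
\lambda\circ v\in I_{k,P}\qquad(P\text{ a plaque of }V_k,\ \lambda\in P^\perp).
$$
At points outside $X$ this system imposes nothing on germs. At $x\in X\cap U_k$ it
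is solved by $u_k\circ s$, for any germ $s$ that follows $\wh f$. By (ii) and
Theorem \ref{C}, there are maps $v_k\in E_k$ arbitrarily close to $u_k\circ F$ in
$\sS^\nu(U_k,\R^n)$. For any $v_k\in E_k$ the Nash field
$$
\zeta_k(x,y)=(d_yu_k)^{-1}\big(u_k(y)-v_k(x)\big)
$$
satisfies \eqref{tang2}, so it is a section of $\sv$ on $\varOmega_k$.

\step{Step 3. A field that vanishes on the graph of $F$}
Let $\{\phi_k\}$ be an $\sS^{\nu+1}$ partition of unity on $M$ with
$\supp\phi_k\subset U_k$. Define on $\varOmega$
$$
\xi(x,y)=\sum_k\phi_k(x)\,(d_yu_k)^{-1}\big(u_k(y)-u_k(F(x))\big),
$$
each term being extended by zero. This field is $\sS^\nu$, and $\partial_y\xi$
exists and is continuous, even for $\nu=0$. We have
$$
\xi(x,F(x))=0,\qquad\partial_y\xi(x,F(x))=\Id.
$$

Implicit differentiation provides a rational map $\varPsi$ with the following
property. If $\theta$ and $G$ are of class $\sC^\nu$, $\theta(x,G(x))\equiv0$, and
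$\partial_y\theta$ is invertible on the graph of $G$, then
$$
j^\nu_xG=\varPsi\big(G(x),j^\nu_{(x,G(x))}\theta\big).
$$
Its denominators are powers of $\det\partial_y\theta$; for $\nu=0$ it is just the
first projection. In particular $\varPsi(y,j^\nu_{(x,y)}\xi)=j^\nu_xF$ on the graph
of $F$. So there is a gauge $\delta<r\circ F$ such that on the tube
$D=\{(x,y):|y-F(x)|\le\delta(x)\}$ we have
$$
\|\partial_y\xi-\Id\|<\tfrac14,\qquad
|\varPsi(y,j^\nu_{(x,y)}\xi)-j^\nu_xF|<\veps_0(x).
$$
The projection $D\to M$ is proper. By \eqref{growth} there is a gauge
$\veps\le\frac14\min\{1,\delta\}$ on $M$ such that $\varPsi(y,z)$ is defined and
\begin{equation}\label{close}
|\varPsi(y,z)-j^\nu_xF|<\veps_0(x)\quad\text{whenever }(x,y)\in D
\text{ and }|z-j^\nu_{(x,y)}\xi|<\veps(x).
\end{equation}

\step{Step 4. A Nash field}
Let $D_x$ be the fiber of $D$ over $x$. For a field $\theta$ put
$$
[\theta](x)=\max_{y\in D_x}\big(|j^\nu_{(x,y)}\theta|+\|\partial_y\theta(x,y)\|\big).
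$$
We show that \emph{$\sv$ has a global section $\eta$ with $[\eta-\xi]<\veps$}.

Put $\xi'=\sum_k\phi_k\zeta_k$, with $\zeta_k$ as in Step 2. Then
$$
\xi'-\xi=\sum_k\phi_k(x)\,(d_yu_k)^{-1}\big(u_k(F(x))-v_k(x)\big).
$$
The bracket $[\,\cdot\,]$ of the $k$th term vanishes off $U_k$. On $U_k$ it is at
most $K_k\,|j^\nu(u_k\circ F-v_k)|$, where $K_k$ is a locally bounded semialgebraic
function independent of $v_k$. By \eqref{growth} and Step 2 we can choose the $v_k$
so that $[\xi'-\xi]<\veps/2$.

The field $\xi'$ is $\sS^{\nu+1}$. At any point, its $(\nu+1)$-jet is that of a germ
in $\sv$: replace each $\phi_k$ by a polynomial with the same jet. By Step 1 it is
then the jet of a global section. Apply Theorem \ref{C} on $\varOmega$, in class
$\nu+1$, to the module of global sections of $\sv$. We get a section $\eta$ with
$[\eta-\xi']<\veps/2$, as required.

\step{Step 5. The zero of the field}
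On $D$ we have $\|\partial_y\eta-\Id\|<\frac12$, and
$|\eta(x,F(x))|<\delta(x)/4$. Hence $y\mapsto y-\eta(x,y)$ is a contraction of ratio
$\frac12$ of the ball $D_x$ into itself. So $\eta(x,\cdot)$ has exactly one zero
$G(x)$ in $D_x$, and
$$
|G(x)-F(x)|\le2|\eta(x,F(x))|<\delta(x)/2.
$$
The map $G:M\to N$ is semialgebraic, and it is Nash by uniqueness and the implicit
function theorem. By \eqref{close} we have $|j^\nu(G-F)|<\veps_0$.

It remains to see that $G(X)\subset Y$. Let $x\in X\cap U_k$, choose a branch $\gp$
at $x$, and let $P$ be the plaque of $V_k$ with $\wh f(x,\gp)\in\wh P$. Then
$F(x)\in P$. Evaluating \eqref{tang} at $(x,y)$, we see that $\eta(x,y)\in T_yP$ for
all $y\in P\cap D_x$. Moreover,
$$
\langle\eta(x,y),y-G(x)\rangle\ge\tfrac12|y-G(x)|^2\quad\text{for }y\in D_x.
$$
Consider the trajectory of $-\eta(x,\cdot)$ that starts at $F(x)$. By the last
inequality it stays in the closed ball of center $G(x)$ and radius $|F(x)-G(x)|$,
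which is interior to $D_x$, and it converges to $G(x)$. It also stays in $P$,
because $P$ is a closed submanifold of $V_k\supset D_x$ to which the field is
tangent. Therefore $G(x)\in P\subset Y$.
\end{pfof}

\begin{pfof}{A}\label{pfA}
As before, we may assume that $N$ is open in $\R^n$. After replacing $M$ by an open
semialgebraic neighborhood of $X$, we can extend $f$ to an $\sS^\nu$ map
$F:M\to N$.

Suppose $f$ has a lifting $\wh f$. We check that \emph{every $\sS^\nu$ extension $F$
of $f$ satisfies the jet condition of Theorem \ref{B}}; restriction to $X$ then
gives the approximation. For $\nu=0$ the constant germs will do, whatever $X$ is.
Suppose now that $X$ has linear singularities, and let $x\in X$. Take a linear chart
$(V,u)$ at $F(x)$ and put $U=F^{-1}(V)$. Let $v$ be the Taylor polynomial of degree
$\nu$ of $u\circ F$ at $x$, in a linear chart of $X$.

A branch at $x$ has the form $\gp=I(A)$ for an irreducible component $A$ of $X_x$.
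The set $B(U,\gq)$ that contains $(x,\gp)$ is connected, so $\wh f$ maps it into a
single $\wh P$. By Lemma \ref{branch}(1), $F$ maps the zero set of $\gq$, and hence
$A$, into $P$. By Lemma \ref{taylor}, $\lambda\circ v\in\gp$ for all
$\lambda\in P^\perp$. Thus $u^{-1}\circ v$ follows $\wh f$.

Conversely, suppose $f$ is an $\sS^\nu$ limit, hence an $\sS^0$ limit, of Nash maps
$g:X\to Y$. Restriction is open, so a close $g$ has an $\sS^0$ extension $F_1$ close
to $F$. It also has a Nash extension $G_0:M\to\R^n$. Since $F_1-G_0$ vanishes on
$X$, Theorem \ref{C} in class $0$ approximates it by a map $G_1$ with components in
$I(X)$. Then $G_0+G_1$ is a Nash extension of $g$ that is $\sS^0$ close to $F$, and
so takes values in $N$. Proposition \ref{nec} in class $0$ gives a lifting of $f$.

Finally, assume that the irreducible components $Y_k$ of $Y$ are Nash manifolds.
Limits of Nash maps preserve irreducible components \cite[\S8]{bfr}. For the
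converse, suppose $f(X_i)\subset Y_{k(i)}$ for each irreducible component $X_i$.
Since $\dim(Y_k\cap Y_l)<\dim(Y_k)$ for $l\ne k$, the germ of $Y_k$ at any of its
points $y$ is an irreducible component of $Y_y$. So we get a lifting by setting
$\wh f(x,\gp)=(f(x),T_{f(x)}Y_{k(i)})$ on $B(M,I(X_i))$.
\end{pfof}

\begin{remarks}\label{sharp}
(1) \emph{Preserving irreducible components does not replace the lifting.} The nodal
cubic $Y=\{y^2=x^2+x^3\}$ is irreducible and has monomial singularities. Take an
$\sS^\nu$ path $\R\to Y$ that reaches the node along one sheet and leaves it along
the other. It has no lifting, since a lifting would stay in one set $\wh P$ near
that instant. So it is not even an $\sS^0$ limit of Nash paths.

(2) \emph{For general $X$ the jet condition is needed, and no loss that depends only
on the dimensions can replace it.} Let $\nu\ge1$ and consider in $\R^2$
$$
C=\{y^3=x^{3\nu+1}\},\quad X=C\cup\{x=0\},\quad Y=\{xy=0\},\quad
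f(x,y)=(x,\,y-x^\nu\sqrt[3]{x}).
$$
The map $f:X\to Y$ is $\sS^\nu$ and preserves irreducible components. A Nash map
$g=(g_1,g_2):X\to Y$ close to $f$ has $g_2|_C=0$, that is,
$g_2(t^3,t^{3\nu+1})\equiv0$. The coefficient of $t^{3\nu+1}$ gives
$\partial_yg_2(0)=0$. But $f_2(0,y)=y$, so $f$ is not an $\sS^1$ limit of Nash maps.

(3) \emph{It is not enough that $Y$ be a union of Nash manifolds.} In $\R^3$, let
$X=\{(t,v,w):vw=0\}$ and $Y=\{z(z-xy)=0\}$. Put $a=\max\{t,0\}^{\nu+1}$,
$b=\max\{-t,0\}^{\nu+1}$ and
$$
f(t,v,w)=\big(a+v+w,\ b+v+w,\ w(a+b+w)\big).
$$
This $\sS^\nu$ map sends $\{w=0\}$ into $\{z=0\}$ and $\{v=0\}$ into $\{z=xy\}$, and
it sends neither plane into the other component. A close Nash map $X\to Y$ would do
the same. It would then send the $t$-axis into $\{z=xy=0\}$, and so into a single
line. This is impossible, because $f(1,0,0)=(1,0,0)$ and $f(-1,0,0)=(0,1,0)$.
\end{remarks}

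\section{Diffeomorphisms and Nash manifolds with corners}\label{seccor}

In this section $\nu\ge1$. A diffeomorphism is lifted by its derivative, thanks to
the following observation.

\begin{lem}\label{sheet}
Let $\varSigma\subset\R^n$ be a connected $\sC^1$ submanifold of dimension $d$,
possibly with corners. If $\varSigma$ lies in a finite union of linear subspaces of
dimension $d$, then it lies in one of them.
\end{lem}
\begin{proof}
The points that have a neighborhood in $\varSigma$ contained in one of the subspaces
are dense. At such a point that subspace is the tangent space. The tangent space is
continuous and takes finitely many values on a dense set, so it is constant. Hence a
dense subset of $\varSigma$ lies in a single subspace.
\end{proof}

\begin{prop}\label{pairs}
Let $X\subset M$ and $Y\subset N$ have linear singularities. Every $\sS^\nu$
diffeomorphism $H:M\to N$ with $H(X)=Y$ is an $\sS^\nu$ limit of Nash
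diffeomorphisms $G$ with $G(X)=Y$.
\end{prop}
\begin{proof}
Let $A$ be a small connected representative of an irreducible component of $X_x$,
and let $d=\dim(A)$. The local dimension of $X$ is $d$ on a dense subset of $A$, so
that of $Y$ is $d$ on a dense subset of $H(A)$. Hence $H(A)$ lies in the union of
the $d$-dimensional components of $Y_{H(x)}$. By Lemma \ref{sheet} it lies in one of
them. Thus
$$
\wh f(x,I(A))=\big(H(x),d_xH(T_xA)\big)
$$
is a flat of $Y$. To check continuity, take a linear chart $(U,t)$ of $X$ and write
$A_x=t^{-1}(L)_x$. If $(x,I(A))\in B(U,\gq)$, a linear form $\lambda$ vanishes on $L$
if and only if $\lambda\circ t\in\gq$. So $L$ is constant on $B(U,\gq)$, and $\wh f$
is continuous there.

The jet condition holds by (\ref{pfA}). Theorem \ref{B} gives Nash maps $G$ close to
$H$ with $G(X)\subset Y$, and they are diffeomorphisms by Fact \ref{shiota}. In
particular $G(X)$ is a Nash subset of $N$.

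For each irreducible component $Y_k$ of $Y$, choose a point $H(x_k)\in Y_k$ that
lies on no other component and at which $Y$ has local dimension $\dim(Y_k)$. If $G$
is close enough to $H$, then $G(x_k)$ lies on no other component either. So the Nash
set $G(X)\cap Y_k$ has dimension $\dim(Y_k)$. As $Y_k$ is irreducible,
$Y_k\subset G(X)$.
\end{proof}

To pass to corners we need two known results. We state the first in the form used in
\cite[\S2 and proof of Lemma 9.3]{bfr}.

\begin{fact}[{\cite[Thm.~1.11]{fgr}}]\label{env}
An affine Nash manifold with corners $Q$ is a closed subset of a Nash manifold $M$
of the same dimension with the following properties. The Nash closure $X$ of
$\partial Q$ has only normal crossings, and $X\cap Q=\partial Q$. Moreover,
$\partial Q$ is covered by finitely many Nash charts $(U,t)$ of $M$ in which
$Q\cap U=\{t_1\ge0,\dots,t_r\ge0\}$ and $X\cap U=\{t_1\cdots t_r=0\}$, for some $r$
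depending on the chart.
\end{fact}

\begin{fact}[{\cite[Lemma 9.2]{bfr}}]\label{inj}
Suppose that a semialgebraic local homeomorphism between locally compact
semialgebraic sets maps a closed semialgebraic subset homeomorphically onto a closed
one. Then it is a homeomorphism between suitable open semialgebraic neighborhoods of
these subsets.
\end{fact}

Let $h:Q_1\to Q_2$ be an $\sS^\nu$ diffeomorphism. Let $(M,X)$ and $(N,Y)$ be given
by Fact \ref{env} for $Q_1$ and $Q_2$. When we shrink $M$ and $N$ to open
semialgebraic neighborhoods of $Q_1$ and $Q_2$, we replace $X$ and $Y$ by their
traces, which still have linear singularities.

\begin{lem}\label{ext}
After shrinking $M$ and $N$, the map $h$ extends to an $\sS^\nu$ diffeomorphism
$H:M\to N$ with $H(X)=Y$.
\end{lem}
\begin{proof}
By an \emph{extension} we mean an $\sS^\nu$ map from an open semialgebraic set
$W\subset M$ to $N$ that agrees with $h$ on $W\cap Q_1$. There is one, $H_0$, with
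$W\supset Q_1$. At a point of $Q_1$ all extensions have the same derivative, which is
invertible. It follows that $h(\partial Q_1)=\partial Q_2$. Call an extension
\emph{good at} $x\in\partial Q_1$ if it maps the germ $X_x$ into $Y$.

Take charts $(U,t)$ at $x$ and $(V,u)$ at $h(x)$ as in Fact \ref{env}, and put
$J=\{i\le r:t_i(x)=0\}$. For $i\in J$, Lemma \ref{sheet} shows that $h$ maps the germ
at $x$ of $Q_1\cap\{t_i=0\}$ into one of the hyperplanes of $Y$, say
$\{u_{\sigma(i)}=0\}$. The index $\sigma(i)$ is determined by the derivative at $x$,
and $\sigma$ is injective. By the same lemma, an extension $H$ is good at $x$ if and
only if
\begin{equation}\label{good}
u_{\sigma(i)}\circ H=0\ \text{ on the germ }\{t_i=0\}_x,\quad\text{for all }i\in J.
\end{equation}

\step{Step 1. Local extensions}
Let $\pi_i$ be the map that sets the coordinate $t_i$ equal to zero. In
$w=u\circ H_0$ replace the component $w_{\sigma(i)}$ by
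$w_{\sigma(i)}-w_{\sigma(i)}\circ\pi_i$, for each $i\in J$, and then compose with
$u^{-1}$. Near $x$, the subtracted terms vanish on $Q_1$ and \eqref{good} holds.
Restrict the resulting map to the open semialgebraic set of points near which it is
defined, agrees with $h$ on $Q_1$, and sends $X$ into $Y$. This set contains $x$.

The construction depends only on the two charts, on $J$ and on $\sigma$. So we obtain
\emph{finitely many} extensions $H'_k:W_k\to V_k$, $1\le k\le\ell$, with values in
charts $(V_k,u_k)$. Each is good at all points of $W_k\cap\partial Q_1$, and the
$W_k$ cover $\partial Q_1$.

\step{Step 2. Gluing}
Choose $\chi_k\in\sS^\nu(M)$ supported in $W_k$ such that the interiors of the sets
$\{\chi_k=1\}$ cover $\partial Q_1$. Define successively $H_k=H_{k-1}$ off
$\supp\chi_k$, and
$$
H_k=u_k^{-1}\circ\big((1-\chi_k)\,u_k\circ H_{k-1}+\chi_k\,u_k\circ H'_k\big)
$$
on the open subset of $W_k$ where this formula makes sense. That subset contains
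$W_k\cap Q_1$, so $H_k$ is an extension defined near all of $Q_1$. Condition
\eqref{good} is linear in each chart. Hence $H_k$ is good wherever $H_{k-1}$ is, and
also at the points of $\partial Q_1$ interior to $\{\chi_k=1\}$. Thus $H=H_\ell$ is
good at every point of $\partial Q_1$.

\step{Step 3. Shrinking}
We may assume that $H$ is a local diffeomorphism on $M$, and then, by Fact
\ref{inj}, a diffeomorphism onto $N$. For $x\in\partial Q_1$, the germ of $H(X)$ at
$h(x)$ is the union of the hyperplanes $\{u_{\sigma(i)}=0\}$. It contains the germ of
$\partial Q_2$, so it is all of $Y_{h(x)}$. Neither $H(X)$ nor $Y$ meets
$Q_2\setminus\partial Q_2$. So the open semialgebraic set of points where $H(X)$ and
$Y$ have the same germ contains $Q_2$. Replace $N$ by this set and $M$ by its inverse
image.
\end{proof}

\begin{pfof}{D}
Take $H$ as in Lemma \ref{ext}. By Proposition \ref{pairs} there are Nash
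diffeomorphisms $G:M\to N$ with $G(X)=Y$ arbitrarily $\sS^\nu$ close to $H$. Both $G$
and $H$ map the finitely many connected components of $M\setminus X$ onto those of
$N\setminus Y$. Testing at one point of each component, we see that they do so in the
same way when $G$ is close to $H$.

The set $Q_1\setminus X$ is a union of such components, and its closure is $Q_1$.
Therefore $G(Q_1)=H(Q_1)=Q_2$, and $G|_{Q_1}$ is a Nash diffeomorphism onto $Q_2$
that is $\sS^\nu$ close to $h$.
\end{pfof}

\end{document}
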